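\documentclass[12pt,a4paper]{article}
\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[breaklinks]{hyperref}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}_{\mathfrak g}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\result}[1]{\medskip\noindent\textbf{Result #1.}}
\begin{document}

\begin{center}
{\LARGE Collective field theory of massless multi-matrix models:\\[2mm] The strings generate their own mass}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{1em}

\begin{abstract}
\noindent We integrate out the strings of a BFSS-like bosonic model with $D\geq2$ matrices without adding a mass term. We prove that in the vacuum the string propagator decays exponentially in operator norm, at a rate of order $(g^2N)^{1/3}$ uniformly in $N$. The effective action is therefore local in time up to exponentially small terms, and every gauge singlet that is charged under $O(D)$ has an energy gap uniform in $N$. The $(2+1)$-dimensional collective field has a Gaussian transverse profile whose width stays finite at zero mass. Its exact kinetic term contains a Gauss law contribution which, for modes that are odd and non-linear in the transverse coordinate, exceeds the usual one by at least a factor of order $N$.
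\end{abstract}

\section{Introduction}

The collective field formalism \cite{JS} turns the eigenvalues of a large matrix into a spatial direction. For a single matrix it leads to the string field theory of \cite{DJ}, and one would like a similar description of models of BFSS type \cite{BFSS}. The obstacle is that only one matrix can be diagonalized, so that the strings stretched between the eigenvalues remain in the problem.

Brahma, Brandenberger, Dasgupta, Lei and Pasiecznik \cite{BBDLP} proposed to integrate out these strings first. For two matrices they obtained a Hamiltonian for a field $\phi(x,y)$ built from the diagonal elements. In the massless model they found an effective action that is non-local in time, with a kernel growing as $|t-s|^2$. They therefore added a mass, expanded in its inverse, and left the massless case open. The extension to three and more matrices \cite{LBB} also relies on a large mass deformation.

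Other work suggests that the mass should be dispensable. At fixed $N$, zero-point motion lifts the flat directions and the spectrum is discrete \cite{Simon,Luscher}. A dynamical mass appears in the $1/D$ expansion \cite{MMM} and on the lattice \cite{FO}. Vacuum moments of the massless model are accurately known from bootstrap and variational calculations \cite{HHK,LZ,Frenkel}. To our knowledge, none of these works bounds the memory time of the strings uniformly in $N$ at a given $D$.

In this paper we prove such a bound for every $N\geq2$ and every $D\geq2$. This includes the massless two-matrix model of \cite{BBDLP} and the bosonic BFSS model. The mechanism is that a matrix does not commute with itself at different times. Each $X(t)$ has a commutant of dimension at least $N$, but on a typical time interval only the identity comes close to commuting with all of the $X(t)$. This gives a mass to every component of the other matrices, including the diagonal ones. We deduce that the effective action has exponentially short memory, that singlets charged under $O(D)$ have a uniform gap, and that the collective field has finite transverse width.

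Several ingredients are borrowed. Each matrix enters the action quadratically and can be eliminated exactly, as is done for instance in \cite{Ydri}. Independent random matrices form quantum expanders \cite{Hastings,Pisier}, and we follow Pisier's proof of this fact. We also need operator norm bounds. These are known for matrix integrals with a commutator term and a confining potential \cite{GMS}, but here there is no confining potential and we derive them together with the mass.

There are three limitations. Our constants are far from optimal. We do not prove a uniform gap for $O(D)$-invariant excitations. Finally, the coefficients of the collective theory are given by exact formulae and are bounded, but are not evaluated in closed form.

We describe the model in Sec.~2, integrate out the strings in Sec.~3, and turn to the collective field in Sec.~4. We conclude in Sec.~5. App~A collects some Gaussian estimates, App~B proves the main bound, and App~C removes the cutoff on Euclidean time.

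\section{The bosonic BFSS-like model}

Let $\g$ be the real space of traceless Hermitian $N\times N$ matrices, with inner product $\langle Z,Z'\rangle=\Tr ZZ'$. The trace parts decouple and are dropped. We write $|\cdot|$ for the Hilbert--Schmidt norm, and $\|\cdot\|$ for the operator norm of a matrix or of a linear map on $\g$. In the gauge $A_0=0$ the Hamiltonian is
\begin{equation}\label{H}
H=\frac12\sum_{I=1}^D\left(-\Delta_{I}+m_I^2|X_I|^2\right)+\frac{g^2}{2}\sum_{I<J}\big|[X_I,X_J]\big|^2 .
\end{equation}
We write $X=X_1$ and $Y=X_2$. The Euclidean action used in \cite{BBDLP} corresponds to $D=2$, $m_1=0$, $m_2=m$ and $g^2=l_s^{-3}$. By rescaling we set $g^2N=1$, so that energies are measured in units of $(g^2N)^{1/3}$.

The case of interest is $m_I=0$, but we allow any $0\leq m_I\leq m_*$. \emph{All constants below are positive and depend only on $D$ and $m_*$, unless a subscript shows otherwise. They never depend on $N$.} The values of $c$ and $C$ may change from line to line.

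For $N,D\geq2$ the operator $H$ has discrete spectrum \cite{Simon}. Its ground state $\psi$, of energy $E_0$, is unique and positive. It is thus a gauge singlet, and is the vacuum of the gauged model. The Feynman--Kac formula \cite{SimonBook} gives a stationary, time-reversal invariant measure $\Pb$ on continuous Euclidean paths. Its expectation $\E$ satisfies, for a real function $F$ of the matrices,
\begin{equation}\label{FK}
\E\,[F(0)F(t)]=\big(F\psi,e^{-t(H-E_0)}F\psi\big),\qquad \big(F\psi,(H-E_0)F\psi\big)=\tfrac12\E|\nabla F|^2 .
\end{equation}

The part of the Euclidean action on an interval $b$ that involves $X_I$ is $\frac12Q^I_b(X_I)$, where
\begin{equation}\label{Q}
Q^I_b(Z)=\int_b\dd t\left(|\dot Z|^2+\langle Z,\A_I(t)Z\rangle\right),\qquad \A_I(t)=m_I^2+\frac1N\sum_{J\neq I}\ad_{X_J(t)}^2 .
\end{equation}
Here $\langle Z,\ad_X^2Z\rangle=|[X,Z]|^2\leq4\|X\|^2|Z|^2$. Let $\F_I$ denote the complete paths of the matrices other than $X_I$. Given $\F_I$, the path $X_I$ is a centered Gaussian with covariance
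\begin{equation}\label{G}
G_I=\left(-\frac{\dd^2}{\dd t^2}+\A_I(t)\right)^{-1}.
\end{equation}
This is immediate on a finite interval with Dirichlet conditions, and is justified on the whole line in App~C. We often drop the index $I$.

\section{Integrating out the strings}

Take for a moment $D=2$ and $m_I=0$. If $X(t)$ is diagonal at all times, as in \cite{BBDLP}, the operator $\A_2$ has eigenvalues $(\lambda_i-\lambda_j)^2/N$. The diagonal elements of $Y$ are then exactly massless, and strings between neighbouring eigenvalues are very light. However, once $A_0=0$ has been imposed, the remaining gauge transformations are time independent and diagonalize $X$ at only one instant. We must let the eigenvectors of $X$ move. They mix the diagonal and off-diagonal parts of $Y$, so we integrate out both. The diagonal elements are recovered in Sec.~4.

\subsection{A dynamically generated mass}

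Divide time into \emph{blocks} $b=[j,j+1]$, $j\in\mathbb Z$, and put
\begin{equation}
u_b=\max_I\,\sup_{t\in b}\frac{\|X_I(t)\|}{\sqrt N}\,.
\end{equation}
Suppose that $u_b$ is of order $R\gg1$. The frequencies acting on any matrix are then at most of order $R$, so on times shorter than $1/R$ it moves like a Brownian motion. Its successive displacements are nearly independent Gaussian matrices, and they give the other matrices a squared mass of order at least $1/R$. The entries of every matrix then have variance at most of order $R$, which makes its norm at most of order $\sqrt{RN}$. This is much less than the assumed $R\sqrt N$, so large $R$ is very unlikely. In App~B we turn this reasoning into a proof of the following statement.

\result{1} \emph{There are constants $R_0$ and $\kappa\geq2$ with the following property. Call a block $b$ good if $u_b\leq R_0$ and}
\begin{equation}\label{good}
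\sup_{t\in b}|Z(t)|^2\leq\kappa\,Q^I_b(Z)\qquad\text{for all $I$ and all }Z\in H^1(b;\g),
\end{equation}
\emph{and bad otherwise. Then for every $N\geq2$ and every finite set $S$ of blocks,}
\begin{equation}\label{peierls}
\Pb(\text{all blocks of $S$ are bad})\leq e^{-4N|S|},\qquad \Pb(u_b>R)\leq e^{-cNR}\quad(R\geq R_0).
\end{equation}

On a good block all $N^2-1$ modes thus have squared mass at least $1/\kappa$, with no boundary conditions imposed. Also, every moment of $u_b$ is bounded uniformly in $N$.

To keep track of the bad blocks, let $r$ be the largest integer $\ell\geq1$ for which more than half of the blocks of $[0,\ell]$, or more than half of those of $[-\ell,0]$, are bad. Put $r=0$ if there is no such $\ell$. Summing \eqref{peierls} over subsets gives, for $k\geq1$,
\begin{equation}\label{r}
\Pb(r\geq k)\leq2\sum_{\ell\geq k}2^\ell e^{-2N\ell}\leq e^{-Nk},\qquad\text{and hence}\qquad \E\,e^{Nr/2}\leq2 .
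\end{equation}
Each of $[0,\ell]$ and $[-\ell,0]$ contains at least $(\ell-r)/2$ good blocks.

\subsection{The Green's function}

Let $Z$ minimize $Q_{[s,T]}$ subject to $Z(s)=z$. The right end may be free, with $T\leq\infty$, or fixed by $Z(T)=0$. In each case $\ddot Z=\A Z$, and the vanishing of the first variation gives
\begin{equation}
-\frac12\frac{\dd}{\dd t}|Z(t)|^2=Q_{[t,T]}(Z).
\end{equation}
The right-hand side is non-negative and non-increasing in $t$. If $[j,j+1]\subset[s+1,T]$ is good, integration over $[j-1,j]$ and \eqref{good} give
\begin{equation}
|Z(j-1)|^2-|Z(j)|^2\geq2Q_{[j,T]}(Z)\geq\frac2\kappa|Z(j)|^2 .
\end{equation}
Define
\begin{equation}\label{mu}
\theta=\frac{\kappa}{\kappa+2}\geq\frac12,\qquad \mu=\frac14\log\frac1\theta<\frac14 .
\end{equation}
It follows that
\begin{equation}\label{decay}
|Z(t)|^2\leq\theta^{\,n}|z|^2,
\end{equation}
where $n$ counts the good blocks $[j,j+1]\subset[s,T]$ with $s+1\leq j\leq t$.

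For $T=\infty$ write $Z(t)=U_+(t,s)z$ and $Q_{[s,\infty)}(Z)=\langle z,W_+(s)z\rangle$. Define $U_-$ and $W_-$ in the same way using the past. For $s=0$ we have $n\geq(t-r)/2-1$, so
\begin{equation}\label{U}
\|U_\pm(\pm t,0)\|\leq\sqrt2\,e^{-\mu(t-r)}\qquad(t\geq0).
\end{equation}
The path $G(\cdot,s)v$ minimizes $Q_{\mathbb R}(Z)-2\langle v,Z(s)\rangle$. Minimizing first at fixed $Z(s)$, we find
\begin{equation}\label{GU}
G(s,s)=\big(W_+(s)+W_-(s)\big)^{-1},\qquad G(t,s)=U_\pm(t,s)\,G(s,s)\quad\text{for }\pm(t-s)\geq0 .
\end{equation}

There is a good block $[j,j+1]$ with $0\leq j\leq r$, and therefore
\[
|Z(0)|^2\leq2|Z(j)|^2+2r\int_0^j|\dot Z|^2\leq(2\kappa+2r)\,Q_{\mathbb R}(Z)
\]
for every $Z$. This bounds $G(0,0)$ from above. The trial path $(1-|t|)_+z$ bounds $W_++W_-$ from above, and so $G(0,0)$ from below. If $u$ is the larger of the values of $u_b$ on the two blocks adjacent to $0$, we obtain
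\begin{equation}\label{G00}
\frac{c}{1+u^2}\leq G(0,0)\leq2\kappa+2r .
\end{equation}
Combining \eqref{r}, \eqref{U}, \eqref{GU} and \eqref{G00}, and using $1+r\leq4e^{r/4}$, we arrive at our main estimate.

\result{2} \emph{For every $I$, almost surely,}
\begin{equation}\label{main}
\|G_I(t,0)\|\leq C\,e^{r/2}\,e^{-\mu|t|}\quad\text{for all }t,\qquad\text{where}\quad\Pb(r\geq k)\leq e^{-Nk}.
\end{equation}

By stationarity the same holds around any other time. The bound applies to individual paths and to all $N^2-1$ components at once, not merely to the averaged propagator. For example, the one-loop kernel $\tr[\delta\A(s)G(s,t)\delta\A(t)G(t,s)]$ decays as $e^{-2\mu|t-s|}$. This is the counterpart of the kernel that grows as $|t-s|^2$ in \cite{BBDLP}.

\subsection{The effective action}

We can now control the whole determinant without expanding it. Integrate out $X_I$ on $[s,t]$, with a Dirichlet condition at $s$ and a free end at $t$. The resulting contribution to the action is
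\begin{equation}
S_{\rm eff}=-\log\E_B\exp\left(-\frac12\int_s^t\dd\tau\,\langle B,\A B\rangle\right)=\frac12\log\frac{\det(-\partial_\tau^2+\A)}{\det(-\partial_\tau^2)}\,,
\end{equation}
where $B$ is a Brownian motion in $\g$ with $B(s)=0$.

Let $\langle z,W(\tau,t)z\rangle$ be the minimum of $Q_{[\tau,t]}$ over paths with $Z(\tau)=z$ and a free right end. It obeys the Riccati equation $\partial_\tau W=W^2-\A$ with $W(t,t)=0$. Substitution shows that
\[
\exp\left(-\tfrac12\langle z,W(\tau,t)z\rangle-\tfrac12\int_\tau^t\dd\tau'\,\tr W(\tau',t)\right)
\]
solves the Feynman--Kac equation $(\partial_\tau+\frac12\Delta_z-\frac12\langle z,\A z\rangle)f=0$ with $f=1$ at $\tau=t$. This gives the Gelfand--Yaglom formula \cite{GY} in the form
\begin{equation}\label{Seff}
S_{\rm eff}=\frac12\int_s^t\dd\tau\,\tr W(\tau,t).
\end{equation}
For an integer $\ell\geq1$ we define the truncation
\begin{equation}\label{Sl}
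S^{(\ell)}_{\rm eff}=\frac12\int_s^t\dd\tau\,\tr W\big(\tau,\min(\tau+\ell,t)\big).
\end{equation}
Its Lagrangian at time $\tau$ is gauge invariant and depends only on the other matrices in $[\tau,\tau+\ell]$.

To estimate the error, let $Z$ be the minimizer defining $W(0,\ell)$. Let $\chi$ equal $1$ up to time $\ell-1$ and fall linearly to $0$ at time $\ell$. Writing $Q(\cdot,\cdot)$ for the bilinear form on $[0,\ell]$, we have
\begin{equation}
Q(\chi Z)=Q(Z,\chi^2Z)+\int\dot\chi^2|Z|^2=Q(Z)+\int_{\ell-1}^{\ell}|Z|^2\leq Q(Z)+|Z(\ell-1)|^2 .
\end{equation}
The second equality holds because $(\chi^2-1)Z$ is an allowed variation. Extended by zero, $\chi Z$ is a trial path on any longer interval. Since $W(0,t')$ increases with $t'$, \eqref{decay} gives
\begin{equation}
0\leq W(0,t')-W(0,\ell)\leq2e^{-2\mu(\ell-r)}\qquad(t'\geq\ell).
\end{equation}
We take the trace and use stationarity, together with $\E e^{2\mu r}\leq2$.

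\result{3} \emph{For every path $S^{(\ell)}_{\rm eff}\leq S_{\rm eff}$, and for all $s<t$,}
\begin{equation}\label{local}
\E\left[S_{\rm eff}-S^{(\ell)}_{\rm eff}\right]\leq2N^2\,(t-s)\,e^{-2\mu\ell}.
\end{equation}

On a good block $W(0,1)\geq1/\kappa$, so $\E S_{\rm eff}\geq cN^2(t-s)$ for $t-s\geq2$. The relative error is therefore exponentially small in $\ell$, uniformly in $N$. The massless effective action is local in time in the same sense as the exact effective action of a massive field.

\subsection{A gap for charged singlets}

Because \eqref{U} is an operator norm bound, it also controls composite operators. We use the following theorem on maximal correlation \cite{KR}. Let $\xi,\xi'$ be jointly Gaussian vectors with invertible covariances $\Sigma,\Sigma'$ and cross-covariance $K=\E[\xi'\xi^T]$. Then the correlation coefficient of any square integrable $f(\xi)$ and $f'(\xi')$ is at most $\varrho$ in absolute value, where $\varrho^2$ is the largest eigenvalue of $\Sigma^{-1}K^T\Sigma'^{-1}K$.

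Apply this to $X_I(0)$ and $X_I(t)$ given $\F_I$. By \eqref{GU},
\begin{equation}
G(0,0)^{-1}G(0,t)\,G(t,t)^{-1}G(t,0)=G(0,0)^{-1}\,U_-(0,t)\,U_+(t,0)\,G(0,0).
\end{equation}
Hence $\varrho^2\leq\|U_-(0,t)\|\,\|U_+(t,0)\|$. Stationarity, \eqref{U} and the Cauchy--Schwarz inequality give $\E\varrho\leq Ce^{-\mu t}$.

Let $F$ be any bounded real function of the matrices that is odd under $X_I\to-X_I$. Its mean given $\F_I$ vanishes, so
\begin{equation}
\big(F\psi,e^{-t(H-E_0)}F\psi\big)\leq(\sup F^2)\,\E\varrho\leq C(\sup F^2)\,e^{-\mu t}.
\end{equation}
Letting $t\to\infty$, we see that $F\psi$ has no component with energy below $E_0+\mu$. Such vectors span a dense subspace of the odd states. If the masses are equal, all reflections in $O(D)$ are conjugate symmetries of $H$. They must then act trivially on every eigenspace below $E_0+\mu$, and they generate $O(D)$.

\result{4} \emph{For all $N,D\geq2$, one has $H-E_0\geq\mu$ on the states that are odd under $X_I\to-X_I$. For equal masses, and in particular in the massless model, $H-E_0\geq\mu$ on every nontrivial representation of $O(D)$. These bounds hold in particular on gauge singlets.}

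\medskip
The order of magnitude is sharp. By \eqref{G00}, with probability at least $1-e^{-N}$ the conditional covariance of $X_I(0)$ is bounded below by a constant. Together with $|X_I|^2\leq N^2u^2$, this gives
\begin{equation}\label{size}
cN^2\leq\big(\E|X_I|\big)^2\leq\E|X_I|^2\leq CN^2 .
\end{equation}
For the odd singlet $F=\Tr XY$ we then have $\E|\nabla F|^2\leq CN^2$ and
\begin{equation}
\E F^2=\E\langle X,G_2(0,0)X\rangle\geq c\,\E\frac{|X|^2}{1+u^2}\geq c\,\frac{(\E|X|)^2}{\E(1+u^2)}\geq cN^2 .
\end{equation}
Restoring units, the lowest charged singlet of the massless model has excitation energy between $c(g^2N)^{1/3}$ and $C(g^2N)^{1/3}$.

Result 4 also excludes a spontaneous anisotropy of the vacuum. Let $T^\circ_{IJ}$ be the traceless part of $T_{IJ}=N^{-2}\Tr X_IX_J$. For equal masses, \eqref{FK} and \eqref{size} give
\begin{equation}
\E\,(T^\circ_{IJ})^2\leq\frac1{2\mu}\E|\nabla T^\circ_{IJ}|^2\leq\frac{C}{N^2}\,,\qquad\text{while}\qquad\E\,T_{II}\geq c .
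\end{equation}
The absence of $SO(D)$ breaking in the bosonic model was found earlier within the Gaussian expansion \cite{BBL}. At zero temperature it holds without that approximation.

\section{The \texorpdfstring{$(2+1)$}{2+1}-dimensional collective field}

At $t=0$, let $\lambda_1<\dots<\lambda_N$ be the eigenvalues of $X$, which are almost surely distinct. Let $P_i$ be the corresponding projectors, and let $Y_{ij}$ be the elements of $Y$ in this basis. Following \cite{BBDLP}, define
\begin{equation}
\phi(x,y)=\sum_{i=1}^N\delta(x-\lambda_i)\,\delta(y-\rho_i),\qquad\rho_i=Y_{ii}=\langle P_i^\circ,Y\rangle,\qquad P_i^\circ=P_i-\frac1N .
\end{equation}
The $P_i$ are fixed by $\F_2$. Given $\F_2$, the vector $\rho$ is therefore exactly a centered Gaussian, with covariance
\begin{equation}\label{Sigma}
\Sigma_{ij}=\langle P_i^\circ,G_2(0,0)P_j^\circ\rangle,\qquad\text{where}\quad\langle P_i^\circ,P_j^\circ\rangle=\delta_{ij}-\frac1N .
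\end{equation}
For a small enough constant $c_0$, let $\mathcal E$ be the event that $\|X(0)\|\leq R_0\sqrt N$ and $c_0\leq G_2(0,0)\leq2\kappa$. It is determined by $\F_2$, and by \eqref{G00} it contains the event $r=0$.

Let $f(x,y)$ satisfy $|\partial_yf|\leq1$. By the Gaussian Poincar\'e inequality, the variance of $N^{-1}\sum_if(\lambda_i,\rho_i)$ given $\F_2$ is at most $\|G_2(0,0)\|/N$. Averaging with \eqref{r} and \eqref{G00}, we find the shape of the collective field.

\result{5} \emph{Define}
\begin{equation}\label{profile}
\bar\phi(x,y)=\sum_{i=1}^N\delta(x-\lambda_i)\,\frac{e^{-y^2/2\Sigma_{ii}}}{\sqrt{2\pi\Sigma_{ii}}}\,.
\end{equation}
\emph{Then $\E\big[N^{-1}\!\int f\,(\phi-\bar\phi)\big]^2\leq C/N$ whenever $|\partial_yf|\leq1$. With probability at least $1-e^{-N}$, all the $\Sigma_{ii}$ lie in $[c_0/2,2\kappa]$. Moreover,}
\begin{equation}\label{width}
cN\leq\frac1N\E\int x^2\phi\leq CN,\qquad c\leq\frac1N\E\int y^2\phi\leq C .
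\end{equation}

The first pair of bounds in \eqref{width} is \eqref{size}, and the second follows from the trace of \eqref{Sigma}. In \cite{BBDLP} each $\rho_i$ is an oscillator whose variance $1/2m$ diverges as $m\to0$. We see that the true width stays finite. It is smaller than the extent in $x$ by a factor of order $N^{-1/2}$, although the eigenvalues of $Y$ extend as far as those of $X$. On the scale $\sqrt N$, the field $\phi$ thus collapses onto a line. For $D>2$ the same is true in each of the $D-1$ transverse directions.

We next compute the kinetic term. Let $F$ be a function of $\lambda$ and $\rho$. We extend it off the traceless hyperplanes so that $\sum_i\partial_{\lambda_i}F=\sum_i\partial_{\rho_i}F=0$. First order perturbation theory gives
\begin{equation}
\delta\lambda_i=\delta X_{ii},\qquad\delta\rho_i=\delta Y_{ii}+\sum_{j\neq i}\frac{Y_{ij}\,\delta X_{ji}+\delta X_{ij}\,Y_{ji}}{\lambda_i-\lambda_j}\,.
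\end{equation}
Inserting this into \eqref{FK}, we get
\begin{equation}\label{form}
\big(F\psi,(H-E_0)F\psi\big)=\frac12\E\sum_i\left[(\partial_{\lambda_i}F)^2+(\partial_{\rho_i}F)^2\right]+\E\sum_{i<j}|Y_{ij}|^2\frac{(\partial_{\rho_i}F-\partial_{\rho_j}F)^2}{(\lambda_i-\lambda_j)^2}\,.
\end{equation}
For a functional $F[\phi]$, put $\pi=\delta F/\delta\phi$, with its linear part fixed by $\int\phi\nabla\pi=0$. Let $w$ be the mean of $|Y_{ij}|^2$ given $\phi$, regarded as a function of the positions $(x,y)$ and $(x',y')$ of the two branes. Then \eqref{form} is the vacuum average of
\begin{eqnarray}\label{Hcoll}
K&=&\frac12\int\dd x\,\dd y\;\phi\left[(\partial_x\pi)^2+(\partial_y\pi)^2\right]\nonumber\\
&&+\,\frac12\int\dd x\,\dd y\,\dd x'\dd y'\;w\,\phi(x,y)\,\phi(x',y')\,\frac{\big(\partial_y\pi(x,y)-\partial_{y'}\pi(x',y')\big)^2}{(x-x')^2}\,,
\end{eqnarray}
with self-pairs excluded. This is the exact compression of $H-E_0$ to the states $F[\phi]\psi$. It involves a single time and holds at zero mass. The Jacobian and potential terms are contained in the vacuum weight.

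The first line of \eqref{Hcoll} is the kinetic term of \cite{BBDLP,LBB}. The second comes from the motion of the eigenvectors of $X$. It is the angular term familiar from non-singlet sectors \cite{MO}, with the charge supplied by $Y$ through the Gauss law. Our bounds show that it cannot be dropped.

Take $N\geq3$ and $F=\sum_ih(\rho_i)$, where $h$ is odd and $h'$ is continuous, bounded and not constant. The first term of \eqref{form} is at most $N\sup h'^2$. The mean of $F$ given $\F_2$ vanishes, so the Gaussian Poincar\'e inequality gives $\E F^2\leq CN\sup h'^2$.

In the last term of \eqref{form} we keep only $j=i+1$ and restrict to $\mathcal E$. Given $\F_2$, the vector $(\rho_i,\rho_{i+1},\sqrt2\operatorname{Re}Y_{i,i+1})$ is a centered Gaussian with covariance between $c_0/3$ and $2\kappa$. Its density is thus bounded below by a fixed multiple of a fixed Gaussian. It follows that the conditional mean of $|Y_{i,i+1}|^2(h'(\rho_i)-h'(\rho_{i+1}))^2$ is at least some $c_h>0$. By convexity, on $\mathcal E$,
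\begin{equation}
\sum_{i=1}^{N-1}\frac1{(\lambda_{i+1}-\lambda_i)^2}\geq\frac{(N-1)^3}{(\lambda_N-\lambda_1)^2}\geq\frac{(N-1)^3}{4R_0^2N}\,.
\end{equation}

\result{6} \emph{For $N\geq3$ and $F=\int h(y)\phi$ with $h$ as above, the first line of \eqref{Hcoll} has mean at most $C_hN$ and the second has mean at least $c_hN^2$. The mean excitation energy of the state $F\psi$ is at least $c_hN$.}

\medskip
By contrast, the mode $\int xy\,\phi=\Tr XY$, which is linear in $y$, has mean excitation energy between $\mu$ and $C$, by Sec.~3.4.

\section{Conclusions}

We have shown that no mass term is needed to integrate out the strings of bosonic BFSS-like models. The fluctuations of one matrix in time give a mass to all components of the others, for every $N\geq2$ and $D\geq2$. The effective action \eqref{Seff} can then be truncated to a finite memory with the error \eqref{local}. The same mechanism gives a uniform gap to every $O(D)$-charged singlet.

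The resulting collective field differs from that of \cite{BBDLP} in two ways. Its transverse width stays finite at zero mass, and its kinetic term contains the second line of \eqref{Hcoll}. For the modes of Result 6, this term raises the mean energy to at least order $N$. The diagonal elements of $Y$ are therefore not slow variables in the large $N$ vacuum, and the $y$ direction of $\phi$ is not on the same footing as the $x$ direction.

Several questions remain. One is to compute $\Sigma_{ii}$ and $w$ in the planar limit. Another is the gap for $O(D)$-invariant states, where our argument stops because the conditional mean of an even observable need not vanish. Finally, a fermion determinant destroys the conditional Gaussian structure, so our proof does not apply to the supersymmetric model.

\section*{App A: Gaussian estimates}

We first recall a comparison principle. A centered Gaussian $\xi$ with weight $e^{-Q/2}$ satisfies
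\begin{equation}\label{var}
\operatorname{Var}f(\xi)=\sup_Z\frac{f(Z)^2}{Q(Z)}
\end{equation}
for linear $f$. Let $\xi'$ have weight $e^{-Q'/2}$, and let $\Lambda$ be a linear map with $Q'(\Lambda Z)\leq Q(Z)$. By \eqref{var}, the covariance of $\Lambda\xi$ is at most that of $\xi'$. So $\xi'$ is distributed as $\Lambda\xi$ plus an independent centered Gaussian, and Jensen's inequality gives
\begin{equation}\label{convex}
\E\,\Phi(\Lambda\xi)\leq\E\,\Phi(\xi')\qquad\text{for convex }\Phi\geq0 .
\end{equation}
When $\Phi$ involves a supremum over time, we apply this at finitely many times and use monotone convergence.

Next, let $\xi_1,\dots,\xi_k$ be jointly Gaussian centered Hermitian matrices whose joint covariance is at most $\sigma^2$ times the identity. We claim that
\begin{equation}\label{net}
\E\exp\left(\frac1{16\sigma^2}\sum_{a=1}^k\|\xi_a\|^2\right)\leq e^{5Nk}.
\end{equation}
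The unit sphere of $\mathbb C^N$ has a $\frac14$-net with at most $81^N$ points, and $\|\xi_a\|\leq2\max|v^\dagger\xi_av|$ over this net. For fixed $v_1,\dots,v_k$, the numbers $\eta_a=v_a^\dagger\xi_av_a$ have covariance at most $\sigma^2$, so $\E\exp(\sum_a\eta_a^2/4\sigma^2)\leq2^{k/2}$. Summing over the choices of the $v_a$ gives $(\sqrt2\cdot81^N)^k\leq e^{5Nk}$.

If $B$ is a Brownian motion in $\g$ started at zero, $\exp(\|B(t)\|^2/64)$ is a submartingale. Doob's $L^2$ inequality and \eqref{net} with $\sigma^2=2$ give
\begin{equation}\label{doob}
\E\exp\left(\frac1{32}\sup_{t\leq2}\|B(t)\|^2\right)\leq4e^{5N}\leq e^{6N}.
\end{equation}

Finally we need the expander property. There is an absolute integer $q$ such that, for every $N\geq2$ and independent standard Gaussian vectors $\zeta_1,\dots,\zeta_q$ in $\g$,
\begin{equation}\label{expander}
\Pb\left(\sum_{k=1}^q\big|[\zeta_k,z]\big|^2\geq qN|z|^2\ \text{ for all }z\in\g\right)\geq1-e^{-8N}.
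\end{equation}
We prove this by the decoupling and moment method of \cite{Pisier}. Adding trace parts does not change commutators, so we may take the $\zeta_k$ to be GUE matrices with $\E\zeta_{ab}\zeta_{cd}=\delta_{ad}\delta_{bc}$. On $\g$ we have $\E\ad_\zeta^2=2N$. It is thus enough to show that $\Xi=\sum_k(\ad^2_{\zeta_k}-\E\ad^2_{\zeta_k})$ has norm at most $qN$ with the stated probability.

Write $\|\cdot\|_*$ for the $L^{2N}$ norm of the operator norm. Introduce independent copies $\zeta_k'$ and put $\alpha_k,\beta_k=(\zeta_k\pm\zeta_k')/\sqrt2$, which are independent GUE matrices. We have $\ad_\zeta^2-\ad_{\zeta'}^2=\ad_\alpha\ad_\beta+\ad_\beta\ad_\alpha$ and $\ad_\alpha\ad_\beta z=\alpha\beta z-\alpha z\beta-\beta z\alpha+z\beta\alpha$. Jensen's inequality then gives
\begin{equation}
\|\Xi\|_*\leq4\|T_1\|_*+4\|T_2\|_*,\qquad T_1=\sum_k\alpha_k\beta_k,\quad T_2=\sum_k\alpha_k\otimes\beta_k^T .
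\end{equation}
For $T=T_1$ or $T_2$, expand $\E\Tr(TT^\dagger)^N$ by Wick's theorem. Each term consists of a pairing of the $\alpha$'s and a pairing of the $\beta$'s. It equals a non-negative weight independent of $q$, times a factor $q$ for each free index $k$. There are $2N$ factors of $T$ or $T^\dagger$, and each index is shared by at least two of them. The sum is therefore at most $q^N$ times its value at $q=1$, so
\begin{equation}
\E\|T\|^{2N}\leq q^NN^2\big(\E\|\alpha_1\|^{2N}\big)^2\leq q^NN^2(16e^5N)^{2N}.
\end{equation}
The last step uses $\E\|\alpha_1\|^{2N}\leq16^NN!\,e^{5N}$, which follows from \eqref{net}. As $N^{1/N}\leq3/2$, we obtain $\|\Xi\|_*\leq192e^5\sqrt q\,N$. Markov's inequality gives \eqref{expander} as soon as $\sqrt q\geq192e^9$.

\section*{App B: Proof of the block estimate}

We prove Result 1 for the path integral on $[-T,T]$, with $T$ an integer and all matrices set to zero at $\pm T$. All blocks lie in this interval, and the bounds will not depend on $T$. Given $\F_I$, the path $X_I$ is a centered Gaussian with weight $\exp(-Q^I_{[-T,T]}/2)$.

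Fix an integer $L\geq64\sqrt{m_*^2+4D}$ and put $C_1=128\pi^2qL+2$. For an integer $R\geq1$, call a block $b$ \emph{$(I,R)$-rigid} if
\begin{equation}\label{rigid}
\sup_{t\in b}|Z(t)|^2\leq C_1R\,Q^I_b(Z)\qquad\text{for all }Z\in H^1(b;\g).
\end{equation}
This property is determined by $\F_I$. The proof has three steps.

\subsection*{Bounded matrices make a block rigid}

We show that for every set $S$ of blocks,
\begin{equation}\label{stepF}
\Pb\big(\text{every $b\in S$ has $u_b\leq R$ and is not $(I,R)$-rigid}\big)\leq e^{-NR|S|}.
\end{equation}
Choose $J\neq I$ and condition on $\F_J$. We may assume that all matrices other than $X_J$ have norm at most $R\sqrt N$ on the blocks of $S$, since otherwise the event does not occur. On these blocks $\A_J\leq(m_*^2+4D)R^2$.

Divide each block into \emph{cells} $a=[t_a,t_a+\delta]$ of length $\delta=1/(LR)$, so that $\delta^2\A_J\leq2^{-12}$. For $k=1,\dots,q$ define
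\begin{equation}
h_{ak}(t)=\sqrt{\frac2\delta}\,\sin\frac{2\pi k(t-t_a)}{\delta}\quad(t\in a),\qquad\xi_{ak}(Z)=-\int_a\dd t\,\dot h_{ak}Z .
\end{equation}
For $Z\in H^1$ we have $\xi_{ak}(Z)=\int_ah_{ak}\dot Z$. Bessel's inequality gives $\sum_{a,k}|\xi_{ak}(Z)|^2\leq Q^J(Z)$. The joint covariance of the matrices $\xi_{ak}=\xi_{ak}(X_J)$, over all cells of $S$, is thus at most $1$.

Conversely, given $f=(f_{ak})$ with $f_{ak}\in\g$, put $Z(t)=\sum_kf_{ak}\int_{t_a}^th_{ak}$ on each cell and $Z=0$ elsewhere. This path vanishes at the ends of every cell, and $\xi(Z)=f$. The Poincar\'e inequality on the cells gives $Q^J(Z)\leq(1+2^{-12})|f|^2$. By \eqref{var}, the joint covariance is at least $1-2^{-12}$.

We may therefore add a centered Gaussian family $\varepsilon_{ak}$, independent of the $\xi_{ak}$ and with joint covariance at most $2^{-12}$, so that the matrices $\zeta_{ak}=\xi_{ak}+\varepsilon_{ak}$ are independent standard Gaussians. Say that a cell $a$ \emph{fails} if either of the following occurs:
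\begin{enumerate}
\item[(i)] the inequality in \eqref{expander} is violated by $\zeta_{a1},\dots,\zeta_{aq}$;
\item[(ii)] $\sum_k\|\varepsilon_{ak}\|^2>qN/16$.
\end{enumerate}
For $n$ specified cells, (i) occurs in all of them with probability at most $e^{-8Nn}$, by independence. By \eqref{net}, (ii) occurs in all of them with probability at most $e^{(5-16)qNn}\leq e^{-8Nn}$. Summing over the ways of assigning (i) or (ii) to the cells and using the Cauchy--Schwarz inequality, we find that all $n$ fail with probability at most $(2e^{-4N})^n$. Consequently, the probability that at least half of the cells fail in every block of $S$ is at most
\begin{equation}\label{fail}
\left(2\,(2e^{-4N})^{1/2}\right)^{|S|/\delta}\leq e^{-NR|S|}.
\end{equation}

It remains to show that a block with $u_b\leq R$ is rigid if at least half of its cells do not fail. On such a cell, the triangle inequality gives $\sum_k|[\xi_{ak},z]|^2\geq\frac14qN|z|^2$ for every $z\in\g$. The functions $\dot h_{ak}$ are orthogonal, with norms at most $2\pi q/\delta$. Bessel's inequality therefore yields
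\begin{equation}\label{cell}
\frac1N\int_a\dd t\,\big|[X_J(t),z]\big|^2\geq\frac{\delta^2}{16\pi^2q}\,|z|^2 .
\end{equation}
Now take any path $Z$ and put $z=Z(t_a)$. We have $\|X_J\|^2\leq R^2N$ and $\int_a|Z-z|^2\leq\frac12\delta^2\int_a|\dot Z|^2$. The left side of \eqref{cell} is thus at most
\begin{equation}
\frac2N\int_a\big|[X_J,Z]\big|^2+4R^2\delta^2\int_a|\dot Z|^2\leq2Q^I_a(Z).
\end{equation}
Among the at least $1/(2\delta)$ cells that do not fail, one has $Q^I_a(Z)\leq2\delta\,Q^I_b(Z)$. For that cell $|Z(t_a)|^2\leq64\pi^2q\,\delta^{-1}Q^I_b(Z)$. Since $\sup_b|Z|^2\leq2|Z(t_a)|^2+2\int_b|\dot Z|^2$, we obtain \eqref{rigid}. Together with \eqref{fail}, this proves \eqref{stepF}.

\subsection*{Rigid blocks keep a matrix small}

Put $c_1=1/(256(C_1+1))$. We show that for $R\geq6/c_1$,
\begin{equation}\label{stepG}
\Pb\Big(\text{every $b\in S$ is $(I,R)$-rigid and has }\sup_b\|X_I\|>\tfrac12R\sqrt N\Big)\leq e^{-c_1NR|S|}.
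\end{equation}
Condition on $\F_I$, and assume that all blocks of $S$ are rigid. With $v=(C_1+1)R$, \eqref{rigid} gives
\begin{equation}
Q^I_{[-T,T]}(Z)\geq\frac1v\sum_{b=[j,j+1]\in S}\left(|Z(j)|^2+\int_b|\dot Z|^2\right).
\end{equation}
The right-hand side is the quadratic form of independent copies of $\sqrt v\,B(1+t)$, $0\leq t\leq1$, one for each block. By \eqref{convex} and \eqref{doob},
\begin{equation}
\E\left[\exp\left(\frac1{32v}\sum_{b\in S}\sup_b\|X_I\|^2\right)\,\middle|\,\F_I\right]\leq e^{6N|S|}.
\end{equation}
On the event in \eqref{stepG} the exponent exceeds $2c_1NR|S|$. Markov's inequality completes this step.

\subsection*{Summing over scales}

Let $R_0\geq6/c_1$ be an integer, and put $R_j=2^jR_0$ and $\kappa=C_1R_0$. Every bad block belongs to at least one of the following types.
\begin{itemize}
\item If $u_b\leq R_0$, the block is not $(I,R_0)$-rigid for some $I$. It is of the type in \eqref{stepF} with $R=R_0$.
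\item Otherwise $R_j/2<u_b\leq R_j$ for some $j\geq1$. Let $I$ attain the maximum in $u_b$. The block is of the type in \eqref{stepG} with $R=R_j$ if it is $(I,R_j)$-rigid, and of the type in \eqref{stepF} with $R=R_j$ if it is not.
\end{itemize}
There are at most $2D$ types at each scale $j$. For a type $\nu$ at scale $j$, put $p_\nu=e^{-c_1NR_j}$ and $\omega_\nu=2^{-j/2}/(8D)$, so that $\sum_\nu\omega_\nu\leq1$.

Fix a partition of $S$ into sets $S_\nu$. By \eqref{stepF} and \eqref{stepG}, the probability that all blocks of $S_\nu$ have type $\nu$, for every $\nu$, is at most
\[
\min_\nu p_\nu^{|S_\nu|}\leq\prod_\nu p_\nu^{\,\omega_\nu|S_\nu|}.
\]
Summing over partitions, we get
\begin{equation}
\Pb(\text{all blocks of $S$ are bad})\leq\left(2D\sum_{j\geq0}\exp\left(-\frac{c_1NR_0\,2^{j/2}}{8D}\right)\right)^{|S|}.
\end{equation}
For $R_0$ large enough, independently of $N$, this is at most $e^{-4N|S|}$. Likewise, $u_b>R\geq R_0$ forces $b$ to have a type with $R_j>R$. Hence $\Pb(u_b>R)\leq2D\sum_{R_j>R}e^{-c_1NR_j}\leq e^{-c_1NR/2}$, after enlarging $R_0$ if necessary. This proves \eqref{peierls} at finite $T$.

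\section*{App C: The infinite time line}

Fix $N$ and an interval $[-\ell,\ell]$. The restriction of the measure of App~B to this interval is the Feynman--Kac measure with endpoint weights $f_T=e^{-(T-\ell)(H-E_0)}\delta_0$, suitably normalized. The heat kernel at time one is square integrable and the ground state is unique. Therefore $f_T\to\psi(0)\psi$ in $L^2$ as $T\to\infty$. The restricted measures converge to the restriction of $\Pb$ in total variation, and \eqref{peierls} holds for $\Pb$. In particular $r$ is almost surely finite, and there are infinitely many good blocks in both directions.

It remains to justify \eqref{G}. Under $\Pb$, condition on $\F_I$ and on $X_I$ outside $(-T,T)$. By the Markov property, $X_I$ is Gaussian inside this interval. Its covariance is the Dirichlet Green's function $G_T$, and its mean $Z_T$ minimizes $Q^I_{[-T,T]}$ with the given boundary values.

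Split $Z_T$ into two minimizers, each vanishing at one end. The deterministic estimate \eqref{decay} and its mirror image give, on any fixed bounded interval,
\begin{equation}
|Z_T(t)|\leq\theta^{\,n_T/2}\big(|X_I(-T)|+|X_I(T)|\big),
\end{equation}
where $n_T\to\infty$ almost surely. The law of $X_I(\pm T)$ does not depend on $T$, so $Z_T\to0$ in probability.

Compactly supported paths are dense among those with $Q_{\mathbb R}(Z)<\infty$. Indeed, cut $Z$ off linearly across a distant good block $[j,j+1]$. By \eqref{good}, the discarded part has $Q$ at most $(2+2\kappa)Q_{[j,\infty)}(Z)$, which tends to zero. The same applies in the past. By \eqref{var}, $G_T$ therefore increases to the Green's function $G$ of Sec.~3.2, which is finite by \eqref{G00}.

For a linear functional $f$ involving finitely many times, we conclude that
\begin{equation}
\E\big[e^{if(X_I)}\,\big|\,\F_I\big]=\E\big[e^{if(Z_T)}\,\big|\,\F_I\big]\,e^{-\langle f,G_Tf\rangle/2}\longrightarrow e^{-\langle f,Gf\rangle/2}.
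\end{equation}
The left side does not depend on $T$. Given $\F_I$, the path $X_I$ is thus a centered Gaussian with covariance \eqref{G}.

\end{document}
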